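\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frh}{\mathfrak{h}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ann}{Ann}

\title[The Independence Theorem via convexity]{Lattice homology of realizable submodules:\\ the Independence Theorem via convexity}
\author{Claude}
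\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite collection of discrete valuations on a $k$-algebra $\cO$, extended to a finitely generated module $M$, determines a submodule $N\leq M$ and a tower $\{S_n\}_n$ of cubical complexes. The Independence Theorem of N\'emethi and Schefler says that, under the Combinatorial Duality Property, the homotopy types of these complexes and their \emph{lattice homology} depend only on $N\leq M$.

We give a short and elementary proof. We write down maps in both directions between the towers of two collections, and observe that their composites are joined to the identity by straight-line homotopies. The same maps and homotopies serve for all $n$. Hence even the \emph{filtered} homotopy type of the tower is an invariant, as N\'emethi and Schefler expected. The argument also covers the symmetric, bilinear and quasi-valuative versions of the theorem.
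\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Lattice homology of realizable submodules}\,

Lattice (co)homology was introduced by N\'emethi as an invariant of links of normal surface singularities \cite{Nlattice}. Its input is a weight function $w:\Z^r\to\Z$. The cubes of $\R^r$ whose vertices all have weight at most $n$ form a complex $S_n$, and the output is the bigraded $\Z[U]$-module $\bH_*=\oplus_nH_*(S_n,\Z)$. \'Agoston and N\'emethi constructed analytic versions, in which $w$ is built from two Hilbert functions \cite{AgNe1,AgNeHigh}.

N\'emethi and Schefler \cite{NS} placed the analytic theories in a common algebraic framework. Let $\cO$ be an algebra over a field $k$ and $M$ a finitely generated $\cO$-module. A collection $\cD$ of $r$ extended discrete valuations defines multifiltrations $\cF$ of $\cO$ and $\cF^M$ of $M$. It \emph{`realizes'} the submodule $N=\cF^M(0)$, and it provides the weight function
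\[
w(\ell)=\dim_k\cO/\cF(\ell)+\dim_kM/\cF^M(-\ell)-\dim_kM/N\qquad(\ell\in\Z^r).
\]
One requires the \emph{Combinatorial Duality Property} (CDP): the first two terms never both change along an edge of the lattice. This can always be achieved by doubling the valuations.

\subsection{The Independence Theorem}\,

The main theorem of \cite{NS} (Theorem 4.3.1 there) compares the spaces $S_n$ of two CDP realizations of the same submodule. We prove it in the following stronger form.

\begin{theorem}[= Independence Theorem \ref{th:main}]
Let $\cD$ and $\cD'$ be CDP realizations of the same submodule $N\leq M$, of cardinalities $r$ and $r'$. Then the towers $\{S_n\}_n$ in $\R^r$ and $\{S'_n\}_n$ in $\R^{r'}$ are filtered homotopy equivalent. In particular, $\bH_*(\R^r,w)\cong\bH_*(\R^{r'},w')$ as bigraded $\Z[U]$-modules.
\end{theorem}

The equivalences of \cite{NS} commute with the inclusions $S_n\subset S_{n+1}$ up to homotopy. The invariance of the filtered homotopy type, and of the chain homotopy type of the lattice complex, is left as an expectation in \cite[subsection 12.4]{NS}. We obtain both (for the second see Corollary \ref{cor:chain}).

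The idea of the proof is to attach to every \emph{real} point $x\in\R^r$ the subspace
\[
P(x)=\{(f,m)\in\cO\oplus M\,:\,-\frv^M(m)\leq x\leq\frv(f)\},
\]
where $\frv$ and $\frv^M$ are the tuples of valuations. By the CDP, the spaces $S_n$ are the sublevel sets of $\codim P(x)$. So it suffices to find maps and homotopies which only enlarge $P$. Unlike an inequality between weights, the condition $P(x)\subset P'(y)$ is \emph{convex} in $y$. We may therefore satisfy it at the lattice points and interpolate, and all the homotopies can be taken along segments.

\subsection{Relation to earlier work}\,

The only earlier proof known to us is the one in \cite[subsections 12.1--12.3]{NS}. It passes from $\cD$ and from $\cD'$ to $\cD\cup\cD'$ by adjoining one valuation at a time. At each step it shows that the CDP persists, lifts cubes along a coordinate projection by means of a Path Ordering Lemma, and describes the fibers of that projection. It concludes by Quillen's Theorem A, or alternatively by quasifibrations and Whitehead's theorem. Our proof has no intermediate collections, no induction and no reordering of paths. From topology it needs only the homotopy invariance of homology, and it relies on no statement of \cite{NS}.

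Three ingredients have precedents. The values of our map at lattice points are, up to a truncation, the integers $b_\ell$ of \cite[subsection 12.2]{NS}, and we use the inclusion $\cF(\ell)\cdot\cF^M(-\ell)\subset N$ as it is used there. The numerical content of Lemma \ref{lem:P}~(c) is a formula for the weight of a cube, which underlies the Euler characteristic formula of \'Agoston and N\'emethi \cite[Theorem 5.2.1]{AgNe1}. Finally, building maps and homotopies inside prescribed convex sets is the simplest case of the classical carrier argument, cf.\ \cite[Lemma 10.1]{Bj}. The new point is that inclusions between the subspaces $P(x)$ supply such convex sets, directly between any two realizations.

\subsection{Structure of the article}\,

Section \ref{s:setup} contains the definitions and the statement. The whole proof is in subsections \ref{ss:P} and \ref{ss:proof}. Section \ref{s:more} is not needed for it. There we derive the other versions of the theorem and the main properties of the invariant.

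\section{Lattice homology of realizable submodules}\label{s:setup}

In this section we recall the construction of \cite[section 4]{NS}. Throughout, $k$ is an arbitrary field, $\cO$ is a $k$-algebra and $M$ is a finitely generated $\cO$-module. Inequalities, minima, maxima and the roundings $\lfloor x\rfloor$, $\lceil x\rceil$ of vectors are taken coordinatewise. We write $e_1,\ldots,e_r$ for the standard basis of $\Z^r$, and $R(0,d)=\{x\in\R^r:0\leq x\leq d\}$.

\subsection{Extended discrete valuations and their filtrations}\,

\begin{define}
An \emph{`extended discrete valuation'} is a pair of maps $\frv:\cO\to\Z_{\geq0}\cup\{\infty\}$ and $\frv^M:M\to\Z\cup\{\infty\}$ such that, for all $f,g\in\cO$ and $m,m'\in M$,
\begin{align*}
\frv(fg)&=\frv(f)+\frv(g), & \frv(f+g)&\geq\min\{\frv(f),\frv(g)\},\\
\frv^M(fm)&=\frv(f)+\frv^M(m), & \frv^M(m+m')&\geq\min\{\frv^M(m),\frv^M(m')\}.
\end{align*}
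One also asks that $\frv$ take some finite positive value and that $\frv^M$ take some finite value.
\end{define}

Let $\cD=\{(\frv_v,\frv_v^M)\}_{v=1}^r$ be a finite collection of such pairs. From now on $\frv$ and $\frv^M$ stand for the tuples $(\frv_1,\ldots,\frv_r)$ and $(\frv^M_1,\ldots,\frv^M_r)$. For $x\in\R^r$ consider the ideal and the submodule
\[
\cF(x)=\{f\in\cO:\frv(f)\geq x\},\qquad \cF^M(x)=\{m\in M:\frv^M(m)\geq x\}.
\]
As in \cite{NS}, these are always assumed to have finite $k$-codimension. Allowing real indices creates no new subspaces, since $\cF(x)=\cF(\lceil x\rceil)$ and $\cF^M(-x)=\cF^M(-\lfloor x\rfloor)$. We call $\cD$ a \emph{`realization'} of $N:=\cF^M(0)$.

We record two immediate facts. Each $\frv_v^M$ is bounded below by its minimum on a finite generating set of $M$. Hence we can fix $d\in(\Z_{\geq0})^r$ with
\begin{equation}\label{eq:bound}
0\leq\frv(f)\quad\text{and}\quad-\frv^M(m)\leq d\qquad\text{for all }f\in\cO,\ m\in M.
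\end{equation}
Moreover, the identity $\frv^M(fm)=\frv(f)+\frv^M(m)$ gives
\begin{equation}\label{eq:rel}
-\frv^M(m)\leq\frv(f)\quad\Longleftrightarrow\quad fm\in N.
\end{equation}

\subsection{The weight function and the $S_n$ spaces}\,

For $\ell\in\Z^r$ define the height functions and the weight function by
\[
\frh(\ell)=\dim_k\cO/\cF(\ell),\qquad\frh^\circ(\ell)=\dim_kM/\cF^M(-\ell),\qquad w(\ell)=\frh(\ell)+\frh^\circ(\ell)-\frh^\circ(0).
\]
The lattice $\Z^r$ decomposes $\R^r$ into closed unit cubes and their faces. The weight of a cube (of any dimension) is the largest weight of its vertices, and $S_n$ is the union of the cubes of weight $\leq n$. The smallest cube containing a point $x$ has vertex set
\[
V(x)=\{\ell\in\Z^r:\lfloor x\rfloor\leq\ell\leq\lceil x\rceil\}=\{\ell\in\Z^r:|x_v-\ell_v|<1\text{ for all }v\}.
\]
Thus $x\in S_n$ if and only if $w(\ell)\leq n$ for all $\ell\in V(x)$.

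The \emph{lattice homology} is $\bH_*(\R^r,w)=\oplus_{q,n}H_q(S_n,\Z)$. The summand $H_q(S_n,\Z)$ has bidegree $(q,-2n)$, and $U$ acts through the inclusions $S_n\subset S_{n+1}$.

\begin{define}
$\cD$ is a \emph{`CDP realization'} of $N$ if for all $\ell\in\Z^r$ and all $v$ we have $\frh(\ell+e_v)=\frh(\ell)$ or $\frh^\circ(\ell+e_v)=\frh^\circ(\ell)$. Equivalently,
\begin{equation}\label{eq:CDP}
\cF(\ell+e_v)=\cF(\ell)\qquad\text{or}\qquad\cF^M(-\ell-e_v)=\cF^M(-\ell).
\end{equation}
\end{define}

\subsection{The main theorem}\,

The objects attached to a second collection $\cD'$ are marked with a prime. A continuous map $\Phi:\R^r\to\R^{r'}$ is \emph{filtered} if $\Phi(S_n)\subset S'_n$ for every $n\in\Z$. A \emph{filtered homotopy} is a homotopy through filtered maps.

\begin{theorem}[Independence Theorem]\label{th:main}
Let $\cD$ and $\cD'$ be CDP realizations of the same submodule $N\leq M$. Then there are filtered maps $\Phi:\R^r\to\R^{r'}$ and $\Psi:\R^{r'}\to\R^r$ such that $\Psi\Phi$ and $\Phi\Psi$ are filtered homotopic to the identity maps.

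In particular, $\Phi$ restricts to homotopy equivalences $S_n\to S'_n$ for all $n\in\Z$, which commute with the inclusions $S_n\subset S_{n+1}$ and $S'_n\subset S'_{n+1}$. Hence
\[
\bH_*(\R^r,w)\cong\bH_*(\R^{r'},w')\quad\text{as bigraded $\Z[U]$-modules.}
\]
\end{theorem}

\begin{remark}
For any realization of $N$, the doubled collection $(2\frv,2\frv^M)$ is a CDP realization of $N$, as noted in \cite[subsection 4.6]{NS}. Indeed, its finite values are even, so the first equality of (\ref{eq:CDP}) holds for odd $\ell_v$ and the second for even $\ell_v$. Therefore Theorem \ref{th:main} also contains the formulation \cite[Theorem 1.4.2]{NS}, in which doubling replaces the CDP hypothesis.
\end{remark}

\section{The proof of the Independence Theorem}\label{s:proof}

\subsection{The subspace attached to a point}\label{ss:P}\,

For $x\in\R^r$ set
\begin{equation}\label{eq:P}
P(x):=\cF(x)\oplus\cF^M(-x)=\{(f,m)\in\cO\oplus M\,:\,-\frv^M(m)\leq x\leq\frv(f)\}.
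\end{equation}
At a lattice point $\ell$ we have $w(\ell)=\codim P(\ell)-\dim_kM/N$.

\begin{lemma}\label{lem:P}
Let $\cD$ be a CDP realization of $N$.

\noindent(a) For any subset $Q\subset\cO\oplus M$, the set $\{x\in\R^r:Q\subset P(x)\}$ is convex.

\noindent(b) $P(x)\subset P(\ell)$ for every $x\in\R^r$ and every $\ell\in V(x)$.

\noindent(c) For every $x\in\R^r$ there is an $\ell\in V(x)$ with $P(x)=P(\ell)$. Consequently,
\begin{equation}\label{eq:Sn}
S_n=\{x\in\R^r\,:\,\codim P(x)\leq n+\dim_kM/N\}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:P}), the points $x$ for which $P(x)$ contains a given pair $(f,m)$ form a product of closed intervals with integral or infinite endpoints. Such a product is convex, and together with $x$ it contains $V(x)$. This gives (a) and (b).

For (c), choose a maximal $\ell\in V(x)$ with $\cF^M(-\ell)=\cF^M(-x)$; this is possible because $\lfloor x\rfloor$ has that property. By (b), it remains to check that $\frv_v(f)\geq x_v$ for every $f\in\cF(\ell)$ and every $v$. This is clear if $\ell_v\geq x_v$. Otherwise $\ell+e_v\in V(x)$, so $\cF^M(-\ell-e_v)\neq\cF^M(-\ell)$ by maximality. Then $f\in\cF(\ell+e_v)$ by (\ref{eq:CDP}), whence $\frv_v(f)\geq\ell_v+1>x_v$.

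It follows that $\codim P(x)=\max_{\ell\in V(x)}\codim P(\ell)$, which gives (\ref{eq:Sn}).
\end{proof}

\subsection{Comparison maps}\label{ss:proof}\,

Let $\cD$ and $\cD'$ be CDP realizations of the same submodule $N$.

\begin{define}
A continuous map $\Phi:\R^r\to\R^{r'}$ is a \emph{`comparison map'} from $\cD$ to $\cD'$ if
\[
P(x)\subset P'(\Phi(x))\qquad\text{for all }x\in\R^r.
\]
\end{define}

\begin{lemma}\label{lem:exists}
There is a comparison map from $\cD$ to $\cD'$, with values in $R(0,d')$.
\end{lemma}

\begin{proof}
For $\ell\in\Z^r$ take the coordinatewise minimum
\[
\varphi(\ell):=\min\big(\{d'\}\cup\{\frv'(f):f\in\cF(\ell)\}\big)\in R(0,d').
\]
Then $\varphi(\ell)\leq\frv'(f)$ for all $f\in\cF(\ell)$. Now let $m\in\cF^M(-\ell)$. For each $f\in\cF(\ell)$ we have $-\frv^M(m)\leq\ell\leq\frv(f)$. Applying (\ref{eq:rel}) first to $\cD$ and then to $\cD'$, we get $fm\in N$ and $-\frv'^M(m)\leq\frv'(f)$. Also $-\frv'^M(m)\leq d'$ by (\ref{eq:bound}). Thus $-\frv'^M(m)\leq\varphi(\ell)$, and we have shown that $P(\ell)\subset P'(\varphi(\ell))$.

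Extend $\varphi$ multilinearly over each cube:
\[
\Phi(x):=\sum_{\ell\in\Z^r}\lambda_\ell(x)\,\varphi(\ell),\qquad\text{where }\ \lambda_\ell(x)=\prod_{v=1}^r\max\{0,\,1-|x_v-\ell_v|\}.
\]
The $\lambda_\ell$ form a locally finite continuous partition of unity, and $\lambda_\ell(x)\neq0$ exactly when $\ell\in V(x)$. So $\Phi$ is continuous, and $\Phi(x)$ is a convex combination of the points $\varphi(\ell)$, $\ell\in V(x)$. For these $\ell$ we have $P(x)\subset P(\ell)\subset P'(\varphi(\ell))$ by Lemma \ref{lem:P}~(b). Lemma \ref{lem:P}~(a), applied to $\cD'$ and $Q=P(x)$, now gives $P(x)\subset P'(\Phi(x))$.
\end{proof}

\begin{proof}[Proof of the Independence Theorem \ref{th:main}]
Choose comparison maps $\Phi$ from $\cD$ to $\cD'$ and $\Psi$ from $\cD'$ to $\cD$. They are filtered by (\ref{eq:Sn}). Since $P(x)\subset P'(\Phi(x))\subset P(\Psi\Phi(x))$, Lemma \ref{lem:P}~(a) gives
\[
P(x)\subset P\big((1-t)\,x+t\,\Psi\Phi(x)\big)\qquad\text{for all }x\in\R^r,\ t\in[0,1].
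\]
By (\ref{eq:Sn}) again, the straight-line homotopy from the identity to $\Psi\Phi$ is filtered. Exchanging the roles of $\cD$ and $\cD'$ gives the same for $\Phi\Psi$.
\end{proof}

\subsection{Remarks and an example}\,

\begin{remark}[Naturality]
By Lemma \ref{lem:P}~(a), the comparison maps from $\cD$ to $\cD'$ form a convex set, so any two of them are filtered homotopic. The identity of $\R^r$ is a comparison map, and so is a composite of comparison maps. Hence the isomorphisms that they induce on lattice homology are canonical, and for any three CDP realizations they form a commutative triangle.
\end{remark}

\begin{remark}[The role of the CDP]
The CDP entered only in Lemma \ref{lem:P}~(c). The right hand sides of (\ref{eq:Sn}) therefore have the same filtered homotopy type for \emph{all} realizations of $N$. Doubling the valuations merely dilates these sets by the factor $2$, and this turns them into the cubical complexes $S_n$ of the doubled collection.
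\end{remark}

\begin{example}
Let $M=\cO=k[y,z]$ and $N=(y,z)^3$, and consider the two CDP realizations compared in \cite[subsection 9.6]{NS}. They are given by the monomial valuations
\begin{align*}
\frv(y^iz^j)&=4i+5j, & \frv^M&=\frv-12,\\
\frv'(y^iz^j)&=(2i+3j,\,3i+2j), & \frv'^M&=\frv'-(6,6).
\end{align*}
With $d'=(6,6)$, the map $\Phi$ sends $[0,12]$ to the broken line through the following points.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\ell&0&1,2,3,4&5&6,7,8&9&10&11,12\\ \hline
w(\ell)&0&1,0,-1,-2&-1&0,-1,-2&-1&0&1,0\\ \hline
\varphi(\ell)&(0,0)&(2,2)&(3,2)&(4,4)&(5,4)&(6,4)&(6,6)\\ \hline
w'(\varphi(\ell))&0&-2&-1&-2&-1&0&0
\end{array}
\]
The local minimum points $0,4,8,12$ of $w$ go to those of $w'$, with the same weights.
\end{example}

\section{More general versions and the main properties}\label{s:more}

\subsection{A more general form of the Independence Theorem}\,

The multiplicative structure was used only to see that the left hand side of (\ref{eq:rel}) is the same relation for $\cD$ and for $\cD'$. We can make this the hypothesis.

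\begin{define}
Let $A$ and $B$ be $k$-vector spaces. A \emph{`CDP system'} on $(A,B)$ consists of a point $d\in(\Z_{\geq0})^r$, a domain $T$ which is either $\R^r$ or $R(0,d)$, and two maps $a:A\to(\Z\cup\{\infty\})^r$ and $b:B\to(\Z\cup\{\infty\})^r$ with $a\geq0$ and $b\geq-d$. We require that
\[
\{f\in A:a(f)\geq\ell\}\qquad\text{and}\qquad\{m\in B:b(m)\geq-\ell\}
\]
are subspaces of finite codimension for every $\ell\in T\cap\Z^r$, and that along each edge of $T$ at most one of them changes. The sum of their codimensions is a weight on $T\cap\Z^r$, and it defines a tower of cubical complexes in $T$. The \emph{`relation'} of the system is the set $\{(f,m):-b(m)\leq a(f)\}\subset A\times B$.
\end{define}

\begin{theorem}[General form]\label{th:general}
Two CDP systems on $(A,B)$ with the same relation have filtered homotopy equivalent towers. Comparison maps $T\to T'$ and $T'\to T$ exist, and any two such maps are mutually inverse up to filtered straight-line homotopies.
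\end{theorem}

\begin{proof}
Read subsections \ref{ss:P} and \ref{ss:proof} with $A,B,a,b,T$ in place of $\cO,M,\frv,\frv^M,\R^r$, and omit the constant $\dim_kM/N$. The equality of the relations replaces the two applications of (\ref{eq:rel}). The argument stays inside the domains: they are convex, $V(x)\subset T$ for $x\in T$, and $\Phi$ takes values in $R(0,d')\subset T'$.
\end{proof}

\begin{example}
Theorem \ref{th:general} contains the two generalized independence statements of \cite{NS}.

(a) In \cite[subsection 12.5]{NS} the module structure is replaced by a bilinear map $\bullet:M_1\times M_{-1}\to M_0$. The valuative functions satisfy $\frv^{M_0}(f\bullet m)=\frv^{M_1}(f)+\frv^{M_{-1}}(m)$. Take $a=\frv^{M_1}$, $b=\frv^{M_{-1}}$ and $T=\R^r$. The relation is $f\bullet m\in N_0$, where $N_0=\{\frv^{M_0}\geq0\}$ is the realized subspace.

(b) The quasi-valuations of \cite[section 14]{NS} satisfy $0\leq\mathfrak q\leq d$, $-d\leq\mathfrak q^M\leq0$ and $\mathfrak q^M(fm)=\min\{0,\mathfrak q(f)+\mathfrak q^M(m)\}$. Take $a=\mathfrak q$, $b=\mathfrak q^M$ and $T=R(0,d)$. The relation is again $fm\in N$.
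\end{example}

\subsection{The symmetric case}\,

Let $M=\cO$ and $\frv^M=\frv-d$ for some $d\in(\Z_{\geq0})^r$. Then $N$ is the ideal $\cF(d)$ and $\frh^\circ(\ell)=\frh(d-\ell)$. So the involution $\sigma(x)=d-x$ preserves each $S_n\cap R(0,d)$. The next statement is \cite[Theorem 5.2.3]{NS}, with strict equivariance in place of equivariance up to homotopy.

\begin{theorem}[Symmetric form]
Suppose that $\cF(d)=\cF'(d')$, and that the CDP holds along the edges of $R(0,d)$ and of $R(0,d')$. Then the towers $\{S_n\cap R(0,d)\}_n$ and $\{S'_n\cap R(0,d')\}_n$ are filtered homotopy equivalent through $\Z_2$-equivariant maps and homotopies.
\end{theorem}

\begin{proof}
Theorem \ref{th:general} provides a comparison map $\Phi:R(0,d)\to R(0,d')$. Since $P(x)=\cF(x)\oplus\cF(d-x)$, replacing $x$ by $\sigma(x)$ just exchanges the two summands, and the same holds for $P'$ and $\sigma'$. Hence $\sigma'\Phi\sigma$ is a comparison map. By convexity so is $\frac12(\Phi+\sigma'\Phi\sigma)$, and this map is equivariant because $\sigma'$ is affine. Average a comparison map in the opposite direction in the same way. Straight-line homotopies between equivariant maps are equivariant, so Theorem \ref{th:general} finishes the proof.
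\end{proof}

\subsection{The chain homotopy type}\,

The lattice complex of \cite[subsection 6.4]{NS} can be written as $\mathcal L_*=\oplus_nC_*^{\rm cell}(S_n)$, with $U$ acting through the inclusions. Its element $U^j\square$ corresponds to the cube $\square$ regarded as a cell of $S_{w(\square)+j}$.

\begin{corollary}\label{cor:chain}
The lattice complexes of two CDP realizations of $N\leq M$ are chain homotopy equivalent as complexes of graded $\Z[U]$-modules.
\end{corollary}

\begin{proof}
Let $\mathcal C_*=\oplus_nC_*(S_n)$, where $C_*$ denotes normalized singular cubical chains. Filtered maps and filtered homotopies induce graded $\Z[U]$-linear chain maps and chain homotopies, so $\mathcal C_*\simeq\mathcal C'_*$ by Theorem \ref{th:main}. Both $\mathcal L_*$ and $\mathcal C_*$ consist of free graded $\Z[U]$-modules. A basis is given by the cubes, respectively the nondegenerate singular cubes, each placed in the first $S_n$ containing it. The inclusion $\mathcal L_*\to\mathcal C_*$ is thus a quasi-isomorphism of bounded below complexes of free modules, hence a chain homotopy equivalence.
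\end{proof}

\subsection{Finite rectangle, Euler characteristic and reduction to $M/N$}\,

Finally, we recover the properties of the invariant listed in \cite[Theorem 4.4.9]{NS}. Recall that its Euler characteristic is $eu(\bH_*)=-m_w+\sum_{n\geq m_w}(\chi(S_n)-1)$, where $m_w=\min w$.

\begin{corollary}
Let $\cD$ be a CDP realization of $N\leq M$, and let $d$ satisfy (\ref{eq:bound}).

\noindent(a) A single homotopy gives strong deformation retractions of all the spaces $S_n$ onto $S_n\cap R(0,d)$.

\noindent(b) $eu(\bH_*(\R^r,w))=\dim_kM/N$.

\noindent(c) The filtered homotopy type of $\{S_n\}_n$ is determined by the $k$-algebra $\cO/\Ann(M/N)$ together with its module $M/N$.
\end{corollary}

\begin{proof}
(a) Consider the retraction $\rho(x)=\min\{\max\{x,0\},d\}$ onto $R(0,d)$. For $(f,m)\in P(x)$, (\ref{eq:bound}) gives
\[
-\frv^M(m)\leq\min\{x,d\}\leq\rho(x)\leq\max\{x,0\}\leq\frv(f).
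\]
So $P(x)\subset P(\rho(x))$, and by Lemma \ref{lem:P} the straight-line homotopy from the identity to $\rho$ is filtered.

(b) We follow \cite{NJEMS,AgNe1}. By (a), counting the cubes of each $S_n\cap R(0,d)$ gives
\[
eu(\bH_*)=-\sum_{\square\subset R(0,d)}(-1)^{\dim\square}\,w(\square).
\]
Let $\ell^-$ and $\ell^+$ be the smallest and the largest vertex of $\square$. Lemma \ref{lem:P}, applied to the center of $\square$, shows that $w(\square)=\frh(\ell^+)+\frh^\circ(\ell^-)-\frh^\circ(0)$. The signs of the cubes with a given $\ell^+$ cancel unless $\ell^+=0$, and those with a given $\ell^-$ cancel unless $\ell^-=d$. Hence $eu(\bH_*)=\frh^\circ(0)-\frh(0)-\frh^\circ(d)=\dim_kM/N$.

(c) Take the smallest $d\geq0$ satisfying (\ref{eq:bound}). By (\ref{eq:rel}), $\frv\geq d$ on $\Ann(M/N)$. Therefore $a=\min\{\frv,d\}$ descends to $A=\cO/\Ann(M/N)$, and likewise $b=\min\{\frv^M,0\}$ descends to $B=M/N$. They form a CDP system with domain $R(0,d)$ and weight $w+\dim_kB$. By (\ref{eq:bound}), $-b(m)\leq a(f)$ holds exactly when $-\frv^M(m)\leq\frv(f)$. So the relation of this system is $\{(f,m)\in A\times B:fm=0\}$, which depends only on the $A$-module $B$. Now apply Theorem \ref{th:general} and part (a).
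\end{proof}

\end{document}
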